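# A short proof of the phase diagram and topological expansion of the complex quartic matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give new proofs of the three main results of Bleher, Gharakhloo and McLaughlin on the potential $z^4/4+\sigma z^2/2$ with $\sigma\in\mathbb C$: the critical curves, the equilibrium measure in each phase, and the topological expansion in the whole one-cut region. The phase diagram follows from the fact that a principal square root has positive real part. The expansion follows from an a priori estimate for a scalar differential equation.

## 1. Introduction

### 1.1 Setting

Let $V(z)=z^4/4+\sigma z^2/2$, with $\sigma=x+iy$. A *contour* is a simple piecewise $C^1$ curve whose two ends go to infinity in closed subsectors of $|\arg z-\pi|<\pi/8$ and $|\arg z|<\pi/8$. Its equilibrium measure $\nu$ minimizes $\int (U^\nu+\Re V)\,d\nu$ among probability measures on it, where $U^\nu(z)=-\int\log|z-s|\,d\nu(s)$. This measure is characterized [ST] by the existence of a constant $\ell$ such that

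$$u=2U^\nu+\Re V-\ell$$

vanishes on $J=\operatorname{supp}\nu$ and is nonnegative on the contour.

The contour has the *S-property* if $J$ is a finite union of analytic arcs on which the two normal derivatives of $u$ agree. A *trajectory* of $Q\,dz^2$ is a maximal arc on which $Q\,dz^2<0$. It is *critical* if it ends at a zero of $Q$.

As in [BGM], the object of study is defined by the following general theorem ([KS, Theorems 2.3 and 2.4], [GR, Theorem 3]; see [B, §2.2] for this formulation).

**Theorem A.** *Some contour maximizes the minimal energy, and it has the S-property. All contours with the S-property have the same equilibrium measure $\nu_\sigma$. The function*

$$Q(z)=\Big(\frac{V'(z)}2-\int\frac{d\nu_\sigma(s)}{z-s}\Big)^2$$

*is a polynomial, and $J$ is a finite union of closed critical trajectories of $Q\,dz^2$.*

From now on $u$ and $J$ refer to $\nu_\sigma$. We call $\nu_\sigma$ *regular* if:

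- $J$ consists of disjoint analytic arcs;
- the only zeros of $Q$ on $J$ are the endpoints, and they are simple;
- some contour $\Gamma\supset J$ has $u>0$ on $\Gamma\setminus J$.

### 1.2 The results

**Theorem 1** ([BGM, Theorems 1.1 and 1.2]). *There are continuous functions $X_1,X_2:[0,\infty)\to(-\infty,0]$ with*

$$X_1(0)=X_2(0)=-2,\qquad X_1(\sqrt{12})=0,\qquad X_2(y)<X_1(y)\ \text{ for } y>0,$$

*for which the following holds. Let $\gamma_1$ and $\gamma_3$ be the parts $y\le\sqrt{12}$ and $y\ge\sqrt{12}$ of the graph $x=X_1(y)$. Let $\gamma_5$ be the graph $x=X_2(y)$, and let $\gamma_2,\gamma_4,\gamma_6$ be the conjugates of $\gamma_1,\gamma_3,\gamma_5$.*

**(a)** *The curves $\gamma_1,\dots,\gamma_4$ are images under $\sigma=-3\beta/4+4/\beta$ of critical trajectories of*

$$\Xi(\beta)\,d\beta^2=-\frac{(3\beta^2+16)^3(\beta^2-16)}{1024\,\beta^6}\,d\beta^2 .$$

*The curves $\gamma_5,\gamma_6$ are critical trajectories of $(\sigma^2/4-1)\,d\sigma^2$. Both $\gamma_3$ and $\gamma_5$ have asymptotic direction $3\pi/4$.*

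**(b)** *On $\mathcal O_1=\{x>X_1(|y|)\}$, the measure $\nu_\sigma$ is regular, $J$ is one arc from $-b$ to $b$, and $4Q=(z^2-z_0^2)^2(z^2-b^2)$. Both $b$ and $z_0$ are holomorphic in $\sigma$.*

**(c)** *On $\mathcal O_2=\{x<X_2(|y|)\}$, the measure is regular, $J$ consists of an arc from $a$ to $b$ and its negative, and $4Q=z^2(z^2-a^2)(z^2-b^2)$. Both $a$ and $b$ are holomorphic in $\sigma$.*

**(d)** *On $\mathcal O_3=\{X_2(|y|)<x<X_1(|y|)\}$, the measure is regular, $J$ consists of three arcs joining $-c$ to $-b$, $-a$ to $a$, and $b$ to $c$, and $4Q=(z^2-a^2)(z^2-b^2)(z^2-c^2)$.*

**(e)** *On the six curves, $\nu_\sigma$ is not regular.*

Let $Z_N(\sigma)=\int_{\mathbb R^N}\prod_{j<k}(z_j-z_k)^2\prod_je^{-NV(z_j)}\,dz$, and let $Z_N^{\rm GUE}$ be the same integral with $V=z^2/2$. Put $F_N=N^{-2}\log(Z_N/Z_N^{\rm GUE})$, with the logarithm continued from $\sigma>0$.

**Theorem 2** ([BGM, Theorem 1.4]). *There are holomorphic functions $F^{(g)}$ on $\mathcal O_1$ with the following property. On each compact subset of $\mathcal O_1$, $Z_N$ has no zeros for large $N$, and for every $k$, uniformly,*

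$$F_N=\sum_{g<k}F^{(g)}N^{-2g}+O(N^{-2k}).$$

We do not revisit the graph-counting formulas that [BGM] derives from these coefficients.

### 1.3 Earlier proofs and what is new

David [D] discovered the diagram. Bertola and Tovbis computed it numerically [BT1] and characterized such phase boundaries implicitly [BT2]. The explicit description is due to [BGM], using auxiliary quadratic differentials as in [BDY].

The proof in [BGM] takes more than thirty lemmas and theorems. It classifies critical graphs by Teichmüller's lemma, uses their continuous dependence on $\sigma$ [BBGMT], proves that each phase is open, and follows each change of topology. I know of no other proof, and the later paper [B] relies on it.

Theorem 2 rests in [BGM] on Riemann–Hilbert steepest descent. Guionnet, Kozlowski and Little [GKL] later obtained an all-order expansion for general complex potentials, assuming one-cut regularity. They use loop equations, a central limit theorem and Fredholm determinants.

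What is new here is the proofs.

- **Theorem 1** is proved for each $\sigma$ separately. The monotonicity principle (M) of §4 locates the curves, constructs the cut, and excludes the wrong candidates along straight lines. No critical graph is classified or deformed.
- **Theorem 2** is proved from the Painlevé IV equation for one recurrence coefficient. The estimate uses only the Green function of $d^2/d\zeta^2-N^2$.

Apart from Theorem A, we use only textbook complex analysis, potential theory and orthogonal polynomial identities.

Several ingredients have known sources. Principle (M) is the idea behind the Noshiro–Warschawski univalence criterion. Sign checks along a segment were used to find a trajectory in [DHK]. The Painlevé IV equation in this setting is due to Kitaev (see [FIK]), and integrating $F_N''$ from infinity follows [BI]. The Liouville transformation and progressive paths are classical [O]; for Painlevé equations compare [KT].

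By conjugation symmetry we assume $y\ge0$, except in §7.4.

## 2. Recognizing the equilibrium measure

By uniqueness, $\nu_\sigma$ is even, so we regard $u$ as a function of $w=z^2$. Expanding $Q$ at infinity gives

$$4Q(z)=P(w)=w(w+\sigma)^2-4w+P(0),\qquad du=\tfrac12\Re\big(\sqrt{P(w)/w}\;dw\big). \tag{1}$$

Here $\frac12\sqrt{P/w}=\frac12(w+\sigma)-1/w+O(w^{-2})$ at infinity.

Near a point of $J$ where $Q\ne0$, let $H=2\Re\int\sqrt Q\,dz$, normalized to vanish on $J$. On each side of $\{H=0\}$ we have $u=\pm H$. Since $u$ is superharmonic but not harmonic there, $u=-|H|$. Thus:

> **(L)** Away from the zeros of $Q$, the function $u$ is locally harmonic or equal to $-|H|$ with $H$ harmonic.

In particular, $u^2$ is real analytic there. Also $\sqrt Q=\partial_zu$ is single-valued off $J$ and changes sign across $J$. Since $J$ lies on a simple curve, going around a small circle shows:

> **(E)** The endpoints of the components of $J$ are exactly the zeros of $Q$ of odd order.

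**Lemma 1.** *Let $\mathcal C$ be a simple piecewise $C^1$ path in the $w$-plane from $0$ to $\infty$, with $\arg w\to0$. Let $A\subset\mathcal C$ be a compact piecewise analytic arc. Suppose that $v$ is continuous, harmonic off $A$, and satisfies:*

- *$v=\Re(w^2/4+\sigma w/2)-\log|w|+O(1)$ at infinity;*
- *$v=0$ on $A$ and $v\ge0$ on $\mathcal C$;*
- *near all but finitely many points of $A$, $v=-|H|$ with $H$ harmonic and nonconstant.*

*Then $u=v$ and $J=\{z:z^2\in A\}$.*

*Proof.* The function $v(z^2)$ is superharmonic, because isolated points are removable. By the Riesz representation and Liouville's theorem, it equals $2U^\nu+\Re V-\ell$ for a probability measure $\nu$ with support $\{z^2\in A\}$. Hence $\nu$ is the equilibrium measure of the contour $\{z^2\in\mathcal C\}$. The third condition gives the S-property, so Theorem A applies. ∎

**Lemma 2.** *Suppose $df=du$ near $w=\infty$. Suppose also that $f^2$ extends continuously to $\mathbb C$, is real analytic off a finite set, and vanishes at a nonzero root of $P$ of odd order. Then $u=f$ near infinity and $|u|=|f|$ everywhere. In particular, $u=f$ on any ray on which $f$ is continuous and has no zero.*

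*Proof.* Near infinity $u=f+k$ for a constant $k$, so $(u^2-f^2-k^2)^2=4k^2f^2$. By (L), analyticity and continuity, this identity holds everywhere. At the given root $u=f=0$ by (E), so $k=0$. The identity now says $u^2=f^2$. ∎

## 3. Two cuts

Put

$$G(\tau)=\tfrac12\Re\int_2^\tau\sqrt{s^2-4}\,ds,$$

where the root is cut along $[-2,2]$ and asymptotic to $s$. The function $G$ is continuous, vanishes on $[-2,2]$, and is positive on the rest of $\mathbb R$. Near $(-2,2)$ it has the form $-|H|$. At infinity, $G=\Re\tau^2/4+O(\log|\tau|)$.

For $\tau$ in the open second quadrant, the root lies in that quadrant too. So $G$ strictly decreases there in both $\Re\tau$ and $\Im\tau$.

For $y>0$ it follows that $G(x+iy)$ has exactly one zero with $x\le0$. Call it $X_2(y)$. Then $X_2(y)<-2$, and $X_2$ is continuous with $X_2(0)=-2$. Its graph $\gamma_5$ is a critical trajectory of $(\sigma^2/4-1)\,d\sigma^2$ with asymptotic direction $3\pi/4$.

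Let $x\le X_2(y)$, and put $v(w)=G(w+\sigma)$ and $A=[-2,2]-\sigma$. In the variable $\tau=w+\sigma$, let $\mathcal C$ go from $\sigma$ straight down to the real axis and then right to $+\infty$. Lemma 1 applies, and $P(0)=0$.

If $x<X_2(y)$, then $v>0$ on $\mathcal C\setminus A$. This proves (c), with $a=\sqrt{-2-\sigma}$ and $b=\sqrt{2-\sigma}$.

Every contour crosses the line $z\in e^{i\pi/4}\mathbb R$, whose image is the ray $w\in i[0,\infty)$. For $\sigma\in\gamma_5\setminus\{-2\}$, this ray misses $A$ and $u\le G(\sigma)=0$ on it. So $\nu_\sigma$ is not regular there. The same ray shows that

$$P(0)\neq0\qquad\text{if } y>0 \text{ and } X_2(y)<x<0. \tag{2}$$

Indeed, otherwise Lemma 2 would give $u=G(w+\sigma)\le G(\sigma)<0$ on the whole ray.

## 4. The one-cut candidate

Comparing coefficients in (1) shows that, if $P=(w-w_0)^2(w-\beta)$, then for some $r\neq0$

$$\sigma=\frac1r-3r,\qquad \beta=4r,\qquad w_0=r-\frac1r. \tag{3}$$

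Conversely, any $r\ne0$ gives a polynomial of the form (1). Put $t=r^2$, and let $I$ be the *straight* segment $[0,\beta]$. On $\mathbb C\setminus I$ define

$$S=\sqrt{1-\beta/w}\quad(\Re S>0),\qquad \phi=\frac{wS}4\Big(w-\beta+\frac2r\Big)-\log\frac{1+S}{1-S},\qquad f=\Re\phi .$$

Differentiation gives

$$\partial_w\phi=\tfrac12(w-w_0)S,\qquad \partial_r\phi=\tfrac12wS\,\frac{d\sigma}{dr}. \tag{4}$$

So $f$ has the behaviour at infinity required in Lemma 1. It tends to $0$ at $0$ and at $\beta$. Being odd in $S$, it continues across $I$ as $-f$. Substituting $w=\beta s$ and $S=\pm i\sqrt{(1-s)/s}$ gives its boundary values:

$$f\big(\beta(s\pm i0)\big)=\pm4\,(\Im t)\,s^{1/2}(1-s)^{3/2},\qquad 0\le s\le1. \tag{5}$$

Now put $\xi=(w-w_0)^2$. By (4), $d\phi=\frac14S\,d\xi$. Since $\Re S>0$, we obtain the key fact.

> **(M)** Along a path in $\mathbb C\setminus I$ on which $\Im\xi$ is constant, $f$ has positive derivative with respect to $\Re\xi$. In particular, off $I$, the function $f$ increases away from $w_0$ on the horizontal line through $w_0$, and decreases away from $w_0$ on the vertical line.

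Seen from $w_0$, the ends of $I$ are at

$$0-w_0=\frac1r-r,\qquad \beta-w_0=\frac1r+3r. \tag{6}$$

### The critical value

Let $h=f(w_0)$. We have $w_0\in I$ exactly when $t\in(-\infty,-\frac13]\cup[1,\infty)$, and then $h=0$ by (5). Thus $h$ is continuous in $r$. For other $t$ we have $h=\Re\Psi$, where

$$\Psi=\phi(w_0)=\frac{\sigma w_0S_0}4-\log\frac{1+S_0}{1-S_0},\qquad S_0=\sqrt{\frac{1+3t}{1-t}}. \tag{7}$$

With a prime denoting $d/d\sigma$, (4) gives

$$\Psi'=\tfrac12w_0S_0,\qquad \Psi'^2=\frac{(1-t)(1+3t)}{4t},\qquad d\Psi^2=\Xi(\beta)\,d\beta^2. \tag{8}$$

As $r\to0$,

$$\Psi=-\sigma^2/4+O(\log|\sigma|),\qquad \Psi'\sim-1/(2r). \tag{9}$$

The number $4\Psi'^2=1/t+2-3t$ is nonreal when $t$ is nonreal. So, while $r$ stays in an open quadrant, $\Psi'$ stays in one too. By (9) it is the quadrant of $-1/r$. That is,

$$\Im\Psi'<0\quad\text{and}\quad \Re\Psi'\cdot\Re r<0\qquad\text{if }\Im r<0,\ \Re r\neq0. \tag{10}$$

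### The curves $\gamma_1$ and $\gamma_3$

By (3),

$$x=(|r|^{-2}-3)\,\Re r,\qquad y=-(|r|^{-2}+3)\,\Im r .$$

For $y>0$, the two values of $r$ lie in the lower half-plane and have product $-1/3$. If $\sigma\in i[\sqrt{12},\infty)$, both are imaginary. Otherwise label them so that $\Re r_+>0>\Re r_-$.

For $x<0$ we have $|r_+|>1/\sqrt3>|r_-|$, and for $x>0$ these inequalities are reversed. Writing $h_\pm=h(r_\pm)$, we get from (10)

$$\partial_xh_+<0<\partial_xh_-. \tag{11}$$

**Lemma 3.** *There is a continuous function $X_1$ with $X_1(0)=-2$ and $X_1(\sqrt{12})=0$ such that:*

1. *For $0<y<\sqrt{12}$, the only zero of $h_+$ is at $x=X_1(y)\in(-2,0)$, and $|r_+|<1$ for $x\ge X_1(y)$.*
2. *For $y>\sqrt{12}$, the only zero of $h_-$ with $x<0$ is at $x=X_1(y)$.*
3. *For $y>0$ and $x<X_1(y)$, we have $h_+>0>h_-$.*

*Proof.* In each row below, (6) gives a segment from $w_0$ to an end of $I$ that otherwise avoids $I$. Since $f=0$ at that end, (M) gives the sign of $h$.

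| Position of $r$ | Segment | Sign |
|---|---|---|
| $0<r<1$ | horizontal, to $0$ | $h<0$ |
| $\lvert r\rvert=1/\sqrt3$, $t\notin\mathbb R$ | horizontal, to $\beta$ | $h<0$ |
| $\lvert r\rvert=1$, $t\notin\mathbb R$ | vertical, to $0$ | $h>0$ |
| $r\in-i(0,1/\sqrt3)$ | vertical, to $\beta$ | $h>0$ |

Let $0<y<\sqrt{12}$. At $x=0$, row 2 gives $h_\pm<0$. The equality $|r_+|=1$ holds only at $x=-\sqrt{4-y^2/4}$, where row 3 gives $h_+>0$. Now (11) gives statements 1 and 3 for these $y$.

Let $y\ge\sqrt{12}$. As $x\uparrow0$, $r_+^2$ tends to a point of $(-\infty,-\frac13]$, so $h_+\to0$. The limit of $h_-$ is $0$ if $y=\sqrt{12}$, and is otherwise positive by row 4. As $x\to-\infty$, $h_-\to-\infty$ by (9). Now (11) gives statement 2 and the rest of statement 3.

By (11), $X_1$ is continuous away from $0$ and $\sqrt{12}$. For small $\epsilon>0$, we have $h_+>0>h_-$ near $-\epsilon+i\sqrt{12}$, and $h_+<0$ near $-2+\epsilon$ by row 1. This gives continuity at the two remaining points. ∎

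By (8), $\gamma_1$ and $\gamma_3$ are images of trajectories of $\Xi\,d\beta^2$. These run from $4$ to $-4i/\sqrt3$ and from $-4i/\sqrt3$ to $0$. By (9), $\gamma_3$ has asymptotic direction $3\pi/4$. Together with §3, this proves (a).

## 5. Constructing the cut

The domain $\mathcal O_1$ is simply connected and omits $\pm i\sqrt{12}$. Hence $r=(\sqrt{\sigma^2+12}-\sigma)/6$, taken positive on the real axis, is holomorphic on $\mathcal O_1$ and continuous on its closure. For $y>0$ it equals $r_+$ if $y<\sqrt{12}$ or $x>0$. For $y>\sqrt{12}$ it is the root of smaller modulus.

By Lemma 3, every $\sigma\in\overline{\mathcal O_1}$ with $y\geq0$ falls under one of the following three cases. In each we verify the hypotheses of Lemma 1.

**Case I: $r\in(0,1]$ or $r\in-i(0,1/\sqrt3]$.** Take $v=f$ and $A=I$. With $w=\beta s$,

$$d\phi=2\big(1+t(4s-1)\big)S\,ds.$$

The bracket is positive for $0<s<1$. Since $S=\pm i\sqrt{(1-s)/s}$ at $s\pm i0$, the function $f$ decreases from $0$ on both sides of $I$. So it has the form $-|H|$.

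If $r>0$, continue $A$ by the ray $[\beta,\infty)$. Otherwise go from $\beta$ straight down to $w_0$ and then horizontally to the right. By (M), $f>0$ on this continuation.

**Case II: $\Re r>0>\Im r$ and $|r|<1$, with $|r|<1/\sqrt3$ or $h\le0$.** By (6), $I$ lies in the half-plane $\Re(w-w_0)>0$. The coordinate $\xi$ maps this half-plane conformally onto $\mathbb C\setminus(-\infty,0]$. Call $\Im\xi$ the *height*. On $I$,

$$\xi(\beta s)=t(4s-1)^2+2(4s-1)+\frac1t,\qquad \Im\xi(\beta s)=|\Im t|\,\big(|t|^{-2}-(4s-1)^2\big). \tag{12}$$

For $\frac12\le s\le1$, let $\Lambda_s$ be the path that starts at $\beta s$ and moves horizontally to the left in the coordinate $\xi$. If its height is zero, stop it at $w_0$. This happens for one $s$ if $|r|\ge1/\sqrt3$, and for none otherwise.

By (12), the heights of these paths strictly decrease with $s$. None returns to $I$, except that $\Lambda_{1/2}$ passes through $w=0$, since $\xi(0)=\xi(\beta/2)-4$.

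Because $\Im(d\xi/ds)<0$, each path leaves $I$ on the side $\Im(w/\beta)<0$. By (5), $f$ therefore starts positive on $\Lambda_s$ for $s<1$, and starts at $0$ for $s=1$. By (M), it decreases strictly to $-\infty$, or to $h\le0$ on the stopped path. Hence **$f$ has exactly one zero $\alpha(s)$ on $\Lambda_s$**, with $\alpha(\frac12)=0$ and $\alpha(1)=\beta$.

These zeros are bounded, since $f\sim\Re\xi/4$ far out at bounded height. Any limit point of $\alpha(s)$ as $s\to s_0$ is a zero of $|f|$. It lies on $\Lambda_{s_0}$ or, if that path is stopped, possibly on the vertical line through $w_0$. In the latter case $f<h\le0$ on that line away from $w_0$. So the limit point is always $\alpha(s_0)$, and $\alpha$ is continuous.

The image $A$ of $\alpha$ is thus a Jordan arc from $0$ to $\beta$, meeting $I$ only at its ends. It is a level curve of $f$, so it consists of trajectories and is piecewise analytic.

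Let $L$ be the Jordan domain bounded by $A\cup I$. Put $v=-f$ in $L$ and $v=f$ outside. Then $v$ is continuous, vanishes on $A$, and is harmonic across the interior of $I$. For $\frac12<s<1$, an unstopped path $\Lambda_s$ crosses $A$ transversally and then goes to infinity without meeting $\partial L$ again. So $L$ lies on the side of $A$ where $f>0$, and $v=-|f|$ near $\alpha(s)$.

Finally, continue $A$ from $\beta$ horizontally to the right in the coordinate $\xi$. This *tail* is lower than every other point of $A\cup I$, so it lies outside $L$. Along it $\arg w\to0$, and $v=f>0$ by (M).

In this case $w_0\in A$ exactly when $|r|\ge1/\sqrt3$ and $h=0$, that is, when $\sigma\in\gamma_1$.

**Case III: $\Re r<0$, $\Im r<0$, $|r|<1/\sqrt3$ and $h\ge0$.** The reflection $(r,w)\mapsto(-\bar r,-\bar w)$ preserves $f$. Reflecting Case II gives $A$, $v$ and a tail going to $-\infty$. All heights in (12) were positive, so $\overline L$ and the tail lie in the quadrant $\Re(w-w_0)<0<\Im(w-w_0)$.

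Follow the tail far to the left, where $f\sim\Re w^2/4>0$. Drop vertically to the horizontal line through $w_0$, and follow that line to $+\infty$. On this line $v=f\ge h\ge0$ by (M).

If $h=0$, that is, if $\sigma\in\gamma_3$, then $v\le0$ on the vertical line through $w_0$. This line separates $A$ from $+\infty$, so no contour satisfies the strict inequality required for regularity.

**Conclusions.** Lemma 1 gives $u=v$ and $P=(w-w_0)^2(w-\beta)$ throughout $\overline{\mathcal O_1}$.

For $\sigma\in\mathcal O_1$ we found $w_0\notin A$ and $v>0$ on $\mathcal C\setminus A$. Since $A$ starts at $0$ and $Q(0)\ne0$, its preimage is a single analytic arc. The functions $b^2=4r$ and $z_0^2=r-1/r$ do not vanish on $\mathcal O_1$, so they have holomorphic square roots. This proves (b).

On $\gamma_1$, including its endpoints, a multiple zero of $Q$ lies on $J$. With Case III and §3, this proves (e).

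Finally, $P(0)=-w_0^2\beta$ is nonzero on $\overline{\mathcal O_1}\setminus\{-2\}$, whereas $P(0)=0$ on $\overline{\mathcal O_2}$. Hence $X_2(y)<X_1(y)$ for $y>0$.

## 6. Three cuts

Let $\sigma\in\mathcal O_3$ with $y>0$. Suppose $P$ has a multiple root. Then (3) holds with $r=r_-$ or $r=r_+$, and Lemma 2 applies to the corresponding $f$. By Lemma 3, $h_+>0>h_-$.

*Suppose $r=r_-$.* By (6), $I$ lies strictly to the left of the vertical line through $w_0$. On that line $u=f\le h_-<0$. But by (E), the image of the maximizing contour joins $\beta$ to $\Re w=+\infty$ within $\{u\ge0\}$. This is a contradiction.

*Suppose $r=r_+$.* By (6), the horizontal line through $w_0$ separates $0$ from $\beta$. It crosses $I$ at one point $w_1\ne w_0$.

On the half-line from $w_1$ containing $w_0$, we have $u=f\ge h_+>0$. On the other half-line, $f$ increases with positive derivative from $-u(w_1)<0$ to $+\infty$, so it has one zero $w_2$. Now $u$ is continuous, $|u|=|f|$, and $u>0$ at both ends of this half-line. Hence $u=|f|$ on it. The convex corner at $w_2$ contradicts (L).

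So $P$ has simple roots, and $P(0)\ne0$ by (2). Thus $Q$ has six simple zeros. By (E), $J$ consists of three disjoint analytic arcs. The map $z\mapsto-z$ permutes them, and an invariant arc must contain the fixed point $0$. So exactly one arc is invariant, and $J$ has the stated form.

It remains to obtain the strict inequality. In the $z$-plane, $\nabla u\ne0$ off $J$. Choose a smooth $\chi>0$ on $\mathbb C\setminus J$ that decays so fast at $J$ and at infinity that $\chi\nabla u$, extended by zero, is a bounded smooth vector field. Its time-one flow fixes $J$, moves points a bounded distance, and strictly increases $u$ off $J$. The image of the maximizing contour is therefore a contour with $u>0$ off $J$. This proves (d) and completes Theorem 1. ∎

## 7. The topological expansion

From now on $r=r(\sigma)$ is the branch of §5. It satisfies $|r|<1$ on $\mathcal O_1$, so $r\sim1/\sigma$ at infinity.

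### 7.1 A differential equation

Let $D_n(\sigma)$ be the $n\times n$ Hankel determinant of the moments of $e^{-NV}$ on $\mathbb R$. It is entire, and $Z_N=N!\,D_N$. Put $R_0=0$ and $R_n=D_{n+1}D_{n-1}/D_n^2$.

For real $\sigma$, the monic orthogonal polynomials satisfy $z\pi_n=\pi_{n+1}+R_n\pi_{n-1}$ and have squared norms $D_{n+1}/D_n$. Integrating $\partial_z(\pi_n\pi_{n-1}e^{-NV})$, and differentiating the norms in $\sigma$, gives the classical identities

$$R_n(\sigma+R_{n-1}+R_n+R_{n+1})=\frac nN,\qquad \Big(\log\frac{D_{n+1}}{D_n}\Big)'=-\frac N2(R_n+R_{n+1}).$$

They extend meromorphically to all $\sigma$. The second gives $R_n'=\frac N2R_n(R_{n-1}-R_{n+1})$. Write $R=R_N$, $R_\pm=R_{N\pm1}$ and $T=R_++R_-=1/R-\sigma-R$. Differentiating the second identity and summing over $n<N$ gives

$$F_N''=\tfrac14RT=\tfrac14(1-\sigma R-R^2). \tag{13}$$

Eliminating $R_{N\pm2}$ by the first identity gives

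$$R_\pm'=\pm\tfrac N2\big(R_\pm(\sigma+2R+R_\pm)-1\mp N^{-1}\big).$$

For $q=\sqrt R$ we have $q'/q=\frac N4(R_--R_+)$. Therefore

$$\frac{q''}q=\frac{N^2}{16}\big(4-2T(\sigma+2R)-T^2\big)=\frac{N^2}{16}\Big(\sigma+3R-\frac1R\Big)\Big(\sigma+R+\frac1R\Big).$$

This is a form of Painlevé IV. Setting $\rho=R/r$ and using (8), we rewrite it as

$$\frac{q''}q=N^2\Psi'^2B(\rho,t),\qquad B=\frac{(1-3t+3t\rho-\rho^{-1})(1-3t+t\rho+\rho^{-1})}{4(1-t)(1+3t)}. \tag{14}$$

Near $\rho=1$ we have $B=\frac12(\rho-1)+O((\rho-1)^2)$, uniformly for bounded $t$ away from $1$ and $-\frac13$.

We also have a boundary condition. For **fixed** $N$,

$$\rho\to1\qquad\text{as }\sigma\to\infty\text{ with }|\arg\sigma|\le2\pi/3. \tag{15}$$

To see this, rotate each moment integral to $e^{-i\theta/6}\mathbb R$, where $\theta=\arg\sigma$. On that line, both $z^4$ and $\sigma z^2$ have arguments in $[-4\pi/9,4\pi/9]$. Rescaling by $|\sigma|^{-1/2}$ and using dominated convergence gives $\sigma^{n^2/2}D_n\to D_n^{\rm GUE}$. The Gaussian recurrence coefficient is $n/N$, so (15) follows. The same limit shows that $F_N+\frac12\log\sigma\to0$ as $\sigma\to+\infty$.

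### 7.2 The coordinate $\zeta=\Psi(\sigma)$

On $\mathcal O_1^+=\mathcal O_1\cap\{y>0\}$, take the principal logarithm in (7). Then $\Psi$ is holomorphic there and continuous on the closure. By (7), it is real on $i[\sqrt{12},\infty)$, and $\Im\Psi=\pi$ on $[-2,\infty)$. Since $\Psi'<0$ on $(-2,\infty)$, it maps this interval onto $i\pi+(-\infty,0)$.

**Lemma 4.** *The function $\Psi$ maps $\mathcal O_1^+$ conformally onto*

$$\Omega=\{\Re\zeta>0\}\cup\{\Im\zeta<0\}\cup\{\Re\zeta<0,\ \Im\zeta<\pi\}.$$

*Proof.* By (10), $\Im\Psi$ decreases in $x$. For the branch $r_+$ it also decreases in $y$. Combining this with Lemma 3, we find on $\mathcal O_1^+$:

- If $y<\sqrt{12}$, then $\Re\Psi<0$ and $\Im\Psi<\Im\Psi(x)=\pi$.
- If $y\ge\sqrt{12}$ and $x>0$, then $\Im\Psi<\Im\Psi(iy)=0$.
- If $y>\sqrt{12}$ and $x\le0$, then $\Re\Psi>0$.

So $\Psi$ maps into $\Omega$.

On $\gamma_1\cup\gamma_3$ we have $\Re\Psi=0$ and $\Im\Psi\ge\Im\Psi(iy)\ge0$. Thus the whole boundary maps outside $\Omega$. Also $\Psi\to\infty$ at infinity by (9). Hence $\Psi:\mathcal O_1^+\to\Omega$ is proper. Since $\Psi'\ne0$, it is a covering, and $\Omega$ is simply connected. ∎

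For $K\ge4$, let $\Omega_K$ be the closed region

$$\Im\zeta\le\begin{cases}\min(K|\Re\zeta|-1/K,\ \pi),&\Re\zeta\le0,\\ \min(K|\Re\zeta|-1/K,\ K),&\Re\zeta\ge0.\end{cases}$$

Let $E_K$ be its preimage in $\overline{\mathcal O_1^+}$. This closed set misses $\gamma_1\cup\gamma_3$, so on it $t$ stays away from $1$ and $-\frac13$. Since $\Im\Psi\le K$, (9) shows that $\arg\sigma\le\pi/2+o(1)$ at infinity in $E_K$. So (15) applies there.

### 7.3 The a priori estimate

**Lemma 5.** *Uniformly on $E_K$, we have $\rho=1+O(N^{-2})$ as $N\to\infty$.*

*Proof.* Regard $\rho$ as a meromorphic function of $\zeta$. The polygonal lines $\Sigma_s=\partial\Omega_K-is$, $s\ge0$, fill $\Omega_K$. Put

$$m(s)=\sup_{\Sigma_s}|\rho-1|\in[0,\infty].$$

For fixed $N$, (15) shows that $\rho$ is a continuous map from $\Omega_K\cup\{\infty\}$ to the Riemann sphere, with $\rho(\infty)=1$. Hence $m$ is continuous and $m(s)\to0$ as $s\to\infty$. We claim that

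$$m(s)\le\tfrac12\quad\Longrightarrow\quad m(s)\le C\big(m(s)^2+N^{-2}\big), \tag{16}$$

with $C\ge1$ depending only on $K$.

Let a dot denote $d/d\zeta$, and put $p=(\Psi')^{1/2}$. For $Y=pq$, equation (14) becomes

$$\ddot Y/Y=\ddot p/p+N^2B.$$

Write $Y=\kappa+\psi$, where $\kappa=p\sqrt r$ and $\psi=\kappa(\sqrt\rho-1)$. By (3) and (8),

$$\kappa^4=\frac{(1-t)(1+3t)}4,\qquad p^4=\frac{\kappa^4}t,\qquad \dot t^{\,2}=\frac{16t^4}{(1-t)(1+3t)^3}.$$

So $\kappa^{\pm1}$, $\ddot\kappa$ and $\ddot p/p$ are bounded on $\Omega_K$. If $m(s)\le\frac12$, then on $\Sigma_s$ we have $|\psi|\asymp|\rho-1|$ and $YB=\psi+O(\psi^2)$. Therefore

$$W:=\ddot\psi-N^2\psi=O\big(N^2m(s)^2+1\big).$$

With integrals taken along $\Sigma_s$,

$$\psi(\zeta)=-\frac1{2N}\left(\int_{-\infty}^{\zeta}e^{-N(\zeta-\eta)}W(\eta)\,d\eta+\int_{\zeta}^{+\infty}e^{-N(\eta-\zeta)}W(\eta)\,d\eta\right).$$

Indeed, the difference of the two sides is a bounded combination of $e^{\pm N\zeta}$, so it vanishes. Since $\Sigma_s$ is a graph with slope at most $K$ in absolute value,

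$$\sup|\psi|\le\sqrt{1+K^2}\,N^{-2}\sup|W|.$$

This proves (16).

For $N>2C$, (16) excludes the value $m(s)=1/(2C)$. By continuity, $m(s)<1/(2C)$ for all $s$. Then (16) gives $m(s)\le2CN^{-2}$. ∎

### 7.4 Proof of Theorem 2

Call a set *tame* if it is the union of a compact subset of $\mathcal O_1$ and a sector $|\arg\sigma|\le\theta$ with $\theta<\pi/2$. The upper half of a tame set lies in some $E_K$. This follows from Lemma 4 and the bound $\Im\Psi\le\pi$ in the first quadrant. By Lemma 5 and conjugation, on every tame set $\rho$ is holomorphic for large $N$ and tends to $1$ uniformly.

Put $\varepsilon=t^2/N^2$. Say that a sequence of functions has an *expansion of order $k$* if, uniformly on every tame set for large $N$, it is holomorphic and equals

$$\sum_{g<k}c_g(\sigma)\varepsilon^g+O(|\varepsilon|^k).$$

Here the $c_g$ must be independent of $N$, holomorphic on $\mathcal O_1$, and bounded on tame sets.

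On a tame set, $|r|\asymp(1+|\sigma|)^{-1}$. For some $\delta>0$, the discs of radius $\delta(1+|\sigma|)$ about its points all lie in a larger tame set. By Cauchy's estimate, the operator $\mathcal D=r^{-1}d/d\sigma$ therefore preserves expansions of order $k$.

Equation (14) reads

$$B(\rho,t)=\varepsilon\cdot\frac4{(1-t)(1+3t)}\cdot\frac{q''}{r^2q},\qquad q=\sqrt{r\rho}.$$

Since $\mathcal D\log r=-1/(1+3t)$, the last factor is a polynomial in $\mathcal D\log\rho$ and $\mathcal D^2\log\rho$. Its coefficients are holomorphic and bounded on tame sets.

If $\rho$ has an expansion of order $k$, the right side thus has one of order $k+1$. Inverting $B(\cdot,t)$ near $\rho=1$ shows that $\rho$ has one of order $k+1$ as well. Starting from $k=0$, we conclude that $\rho$ has expansions of every order, with leading term $1$.

By (13), the same holds for $F_N''=\frac14\big(1-(1-3t)\rho-t\rho^2\big)$, with leading term $t/2$. In particular, $Z_N$ has no zeros on a tame set for large $N$, because a zero would be a pole of $F_N''$.

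At $+\infty$ we have $t/2-1/(2\sigma^2)=O(\sigma^{-4})$ and $\varepsilon=O(N^{-2}\sigma^{-4})$. Hence, for $\sigma>0$,

$$F_N(\sigma)=-\frac12\log\sigma+\int_\sigma^\infty(s-\sigma)\Big(F_N''(s)-\frac1{2s^2}\Big)ds,$$

because the two sides have the same second derivative and their difference tends to $0$ at $+\infty$.

Termwise integration gives expansions of $F_N(1)$ and $F_N'(1)$ in powers of $N^{-2}$. Integrating $F_N''$ twice from $1$ in the simply connected domain $\mathcal O_1$ now gives the locally uniform expansion of $F_N$, with holomorphic coefficients. ∎
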